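\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{co}[tm]{Corollary}
\newtheorem{re}[tm]{Remark}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\III}{{\vert\kern-.10em\vert\kern-.10em\vert}}
\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bX}{{\bf X}}

\begin{document}
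\title{Short time kernel asymptotics for fractional SDE\\
with many or degenerate energy minimizing paths
\footnote{{\bf Mathematics Subject Classification:} 60H07, 60L20, 60G22, 41A60.
{\bf Keywords:} fractional Brownian motion, short time asymptotics, cut locus,
Laplace's method, resolution of singularities.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a full short time expansion of the density of a Young or rough differential equation driven by fractional Brownian motion with any Hurst parameter $H\in(1/4,1)$. The energy minimizing path need not be unique or non-degenerate. For real analytic coefficients which are elliptic at the starting point, the expansion holds at every reachable point. Ellipticity can be replaced by H\"ormander's condition together with regularity of the minimizers, and analyticity by finite multiplicity of the minimizers. The expansion contains logarithms and, for $H>1/2$, new exponential factors. Examples show that both occur, and that the result fails for general smooth coefficients and for singular minimizers.
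\end{abstract}

\section{Introduction}

Let $V_0,\ldots,V_d$ be vector fields on $\R^n$ and consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dy_t=\sum_{i=1}^d V_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=a .
\end{equation}
If $w$ is Brownian motion, the density $p(t,a,a')$ of $y_t$ is a heat kernel. Its expansion as $t\searrow0$ outside the cut locus was obtained probabilistically by Watanabe \cite{wa} and Ben Arous \cite{ba1}. At the cut locus, Molchanov's method \cite{mol} uses the Chapman--Kolmogorov equation to write $p$ as a Laplace integral over midpoints. When the phase of this integral is analytic, one gets an expansion in powers of $t$ and $\log t$; see Barilari, Boscain and Neel \cite{bbn} and Neel and Sacchelli \cite{ns}. Manifolds of minimizers were treated with Malliavin calculus by Kusuoka and Stroock \cite{ks} and by Inahama and Taniguchi \cite{it}.

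Now let $w$ be fractional Brownian motion (fBm) with Hurst parameter $H$. The Markov property is lost, and much less is known. Logarithmic asymptotics are due to Baudoin, Ouyang and Zhang \cite{boz}. After work of Baudoin and Ouyang \cite{bo} in a special case, Inahama \cite[Theorem 2.2]{in1} proved for $H>1/2$ that
\begin{equation}\label{old}
p(t,a,a')\sim\exp\Bigl(-\frac{\|\bar\gamma\|^2}{2t^{2H}}+\frac{\beta}{t^{2H-1}}\Bigr)
\frac1{t^{nH}}\times(\mbox{a series in powers of $t$}).
\end{equation}
His assumptions are {\bf (A1)} ellipticity at $a$, {\bf (A2)} uniqueness of the Cameron--Martin path $\bar\gamma$ of least norm which steers $a$ to $a'$, and {\bf (A3)} strict positivity of the Hessian of the energy at $\bar\gamma$. The result was extended to $1/3<H\le1/2$ in \cite{in2}. Inahama and Naganuma \cite{inn} reached $1/4<H\le1/2$ under H\"ormander's condition, provided that $\bar\gamma$ is a regular point of the end point map. Both extensions keep {\bf (A2)} and {\bf (A3)}. For $H\neq1/2$ these conditions are hard to check unless $a'$ is near $a$ (see \cite[Section 9]{in1}), and we know of no expansion without them.

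In this paper we remove {\bf (A2)} and {\bf (A3)}, for all $H\in(1/4,1)$ and with drift. For smooth coefficients we write $p$ as a finite sum of finite-dimensional Laplace integrals, up to an exponentially small relative error. This determines $p$ up to a power of $t$ (Theorem \ref{tm.bound}). For analytic coefficients, or for minimizers of finite multiplicity, it gives a full expansion (Theorem \ref{tm.main}). In particular, in the analytic case {\bf (A1)} alone yields a full expansion at every reachable point. The form (\ref{old}) does not survive. For every $H>1/2$, the drift and a degenerate minimizer can together produce factors $\exp(ct^{r-2H})$ with $r\in(1,2H)$ rational. We also show that for smooth coefficients {\bf (A1)} alone is not enough, and that regularity of the minimizers cannot be dropped (Theorem \ref{tm.ex}).

Several ingredients are borrowed. The local analysis is a version with parameters of Laplace's method on path space, for which see Ben Arous \cite{ba2} and, for rough paths, \cite{in3,fgp}. The use of large deviations to integrate the quadratic term comes from that literature. So does the idea of splitting off the degenerate directions \cite{ba2,ks}. Resolution of singularities is a classical tool for Laplace integrals \cite{at,agv}, and one-dimensional integrals with two large parameters were studied by Pederson \cite{pe}.

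The paper is arranged as follows. Section 2 states the results. Sections 3 and 4 collect what we need from rough path theory and Malliavin calculus. Section 5 analyzes a neighborhood of one minimizer, and Section 6 patches these neighborhoods together. Section 7 treats finite-dimensional Laplace integrals with two scales. The full expansion is proved in Section 8, and Section 9 contains the examples.

\section{Setting and main results}

\subsection{Setting}

Let $1/4<H<1$. The components of the $d$-dimensional fBm $w$ are independent, with covariance $R(s,t)=(s^{2H}+t^{2H}-|t-s|^{2H})/2$. Its Cameron--Martin space over $[0,1]$ is $\cH$, with norm $\|\cdot\|$. The vector fields $V_0,\ldots,V_d$ are $C_b^\infty$. Equation (\ref{sde}) is understood in the Young sense if $H>1/2$ and in the rough path sense otherwise.

For $h\in\cH$ and $\tau\in\R$, put $F(h,\tau)=\phi_1$, where
\begin{equation}\label{skel}
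d\phi_s=\sum_{i=1}^dV_i(\phi_s)\,dh^i_s+\tau V_0(\phi_s)\,ds,\qquad\phi_0=a .
\end{equation}
The derivative in $h$ is denoted by $D$. Fix $a'\in\R^n$ and set
\[
K_\tau=\{h\in\cH\mid F(h,\tau)=a'\},\qquad E(\tau)=\inf_{h\in K_\tau}\frac{\|h\|^2}2 .
\]
We call $\|h\|^2/2$ the energy of $h$. The set of its minimizers on $K_0$ is denoted by $\cM$.

\subsection{Assumptions}

\noindent{\bf (B1):} The fields $V_1,\ldots,V_d$ and their iterated Lie brackets with $V_0,\ldots,V_d$ span $\R^n$ at $a$.

\medskip
\noindent{\bf (B2):} $K_0\neq\emptyset$, and $DF(\gamma,0):\cH\to\R^n$ is onto for every $\gamma\in\cM$.

\medskip
Under {\bf (B1)}, $y_t$ has a smooth density $p(t,a,\cdot)$; see Section 4. If $V_1(a),\ldots,V_d(a)$ span $\R^n$, which is {\bf (A1)}, then both assumptions hold as soon as $a'$ is reachable, that is, $K_0\ne\emptyset$ (Lemma \ref{lm.cpt}).

Under {\bf (B2)}, $K_0$ is a submanifold near each $\gamma\in\cM$. There is a unique Lagrange multiplier $\nu_\gamma\in\R^n$ with $\la\gamma,\cdot\ra=\la\nu_\gamma,DF(\gamma,0)\,\cdot\ra$. Let $\ell(\gamma)$ be the dimension of the null space of the Hessian at $\gamma$ of the energy on $K_0$. We set
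\[
\beta(\gamma)=\la\nu_\gamma,\partial_\tau F(\gamma,0)\ra,\qquad
\beta=\max_{\gamma\in\cM}\beta(\gamma),\qquad \ell=\max_{\gamma\in\cM}\ell(\gamma).
\]
We will see that both maxima exist and are finite.

Minimizing the energy over the non-degenerate directions leaves a smooth germ $S(\cdot,0)$ at $0\in\R^{\ell(\gamma)}$, the {\it reduced energy}. It is constructed in Subsection \ref{ss.coord}. We say that $\gamma$ has {\it finite multiplicity} if, for some choice in that construction, the partial derivatives of $S(\cdot,0)$ generate an ideal of finite codimension in the ring of smooth germs. This is automatic if $\ell(\gamma)=0$. If $\ell(\gamma)=1$, it says that $S(\cdot,0)-E(0)$ does not vanish to infinite order.

\medskip
\noindent{\bf (B3):} For each $\gamma\in\cM$, either $V_0,\ldots,V_d$ are real analytic near the trajectory of (\ref{skel}) with $(h,\tau)=(\gamma,0)$, or $\gamma$ has finite multiplicity.

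\medskip
The hypotheses of \cite{in1,in2,inn} imply {\bf (B1)}--{\bf (B3)}, with $\cM$ a single point and $\ell=0$.

\subsection{Statement of the main results}

Our first result needs no tameness of the minimizers. Note that the drift is kept in the exponent.

\begin{tm}\label{tm.bound}
Assume {\bf (B1)} and {\bf (B2)}. Then $E(t)=E(0)-\beta t+o(t)$ as $t\searrow0$, and there are $c,C>0$ such that, for small $t>0$,
\[
\frac{c}{t^{nH}}\le p(t,a,a')\exp\Bigl(\frac{E(t)}{t^{2H}}\Bigr)\le\frac{C}{t^{(n+\ell)H}} .
\]
\end{tm}

The main result is the following.

\begin{tm}\label{tm.main}
Assume {\bf (B1)}--{\bf (B3)}. Then, as $t\searrow0$,
\begin{equation}\label{main}
p(t,a,a')\sim\exp\Bigl(-\frac{E(0)}{t^{2H}}+\frac{\beta}{t^{2H-1}}+\sum_{r\in{\cal R}}\frac{\beta_r}{t^{2H-r}}\Bigr)
\frac1{t^{nH}}\sum_{j=0}^\infty t^{\lambda_j}P_j\Bigl(\log\frac1t\Bigr).
\end{equation}
Here ${\cal R}$ is a finite set of rational numbers $r$ with $1<r<2H$, the $\beta_r$ are real, and the argument of the exponential is $-E(t)/t^{2H}+O(1)$. The exponents $\lambda_0<\lambda_1<\cdots\nearrow\infty$ lie in $N^{-1}(\Z+H\Z)$ for some integer $N\ge1$, and $-\ell H\le\lambda_0\le0$. The $P_j$ are polynomials of degree at most $\ell$, and $P_0\neq0$.
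\end{tm}

As usual, $\sim$ means that the series may be cut after any index $j$, with an error $O(t^\lambda)$ in the sum for every $\lambda<\lambda_{j+1}$. If $H\le1/2$, then ${\cal R}$ is empty.

The last theorem shows that the new terms occur and that {\bf (B2)} and {\bf (B3)} cannot be omitted. We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{tm}\label{tm.ex}
Let $1/2<H<1$. There are equations and points $a\ne a'$ with each of the following behaviors as $t\searrow0$. In {\rm (i)--(iii)} the equation is uniformly elliptic.

\noindent{\rm (i)} Given an integer $m\ge2$ with $r:=2m/(2m-1)<2H$: the coefficients are analytic, $n=2$, $\cM$ is a single point, and
\[
\log p(t,a,a')+E(0)t^{-2H}\asymp t^{r-2H}.
\]
{\rm (ii)} The coefficients are analytic, $n=4$, and
\[
p(t,a,a')\asymp t^{-5H-1/2}\log(1/t)\,e^{-E(0)/t^{2H}}.
\]
{\rm (iii)} The coefficients are smooth, $n=3$, and
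\[
p(t,a,a')\asymp t^{-4H}(\log(1/t))^{-1/2}e^{-E(0)/t^{2H}},
\]
so that no expansion of the form {\rm (\ref{main})} exists.

\noindent{\rm (iv)} The coefficients are analytic, $V_0=0$, {\bf (B1)} holds at every point, $\cM$ is a single point, and $p(t,a,a')e^{E(t)/t^{2H}}=O(t^M)$ for every $M$.
\end{tm}

\begin{re}\label{re.index}
{\rm If $\cM$ is a single point and $\ell=0$, we recover (\ref{old}), and the powers of $t$ in the series lie in $\N+2H\N+(2-2H)\N$, where $\N=\{0,1,\ldots\}$ (see Section 6). Thus the first correction allowed in \cite[Theorem 2.2]{in1}, of order $t^{1-H}$, always vanishes. Both bounds in Theorem \ref{tm.bound} can be attained: the lower one when $\ell=0$, and the upper one, for every $\ell$, by an example in Section 9.}
\end{re}

\subsection{Outline of proof}

This subsection is only a guide. Throughout the paper $\ve=t^H$. By self-similarity, $y_t$ has the law of $F(\ve w,t)$. We regard the noise level $\ve$ and the drift level $\tau=t$ as independent parameters.

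Near $\gamma\in\cM$ we split $\ve w$ into three independent parts. The first has dimension $n$ and is eliminated by solving $F=a'$. The second, $u$, has dimension $\ell(\gamma)$ and is frozen. In the remaining directions the energy is non-degenerate, and Laplace's method applies uniformly in $(u,\tau)$. What is left is
\[
\ve^{-n-\ell(\gamma)}\int e^{-S(u,t)/\ve^2}\{A_0(u,t)+\ve^2A_1(u,t)+\cdots\}\,du .
\]
If $H>1/2$, then $t\gg\ve^2$, so the dependence of $S$ on $t$ cannot be moved into the amplitude. The model $S=u^{2m}-tu$ explains Theorem \ref{tm.ex} (i). In general we subtract the minimum of the phase, which is a Puiseux series in $t$, and resolve singularities in $(u,t)$ jointly.

\section{Basic properties of the It\^o map}

Choose ${\sf p}$ slightly larger than $1/H$, and $1<{\sf q}<\min({\sf p},2)$ with $1/{\sf p}+1/{\sf q}>1$, so that $\cH$ is compactly embedded in the space $C^{\sf q}$ of continuous paths of finite ${\sf q}$-variation starting at $0$. This is possible by interpolation. Indeed, $\cH$ embeds in the $H$-H\"older paths and, if $H\le1/2$, in $C^{{\sf q}'}$ for all ${\sf q}'>(H+1/2)^{-1}$.

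Let $\cG$ be the space of geometric ${\sf p}$-rough paths, with homogeneous ${\sf p}$-variation norm $\III\cdot\III$. For $H>1/2$ its elements are ordinary paths. We write $r\bx$ for the dilation by $r\in\R$ and $\bx+h$ for the Young translation, and we identify $h\in\cH$ with its lift. The following facts are in Friz and Victoir \cite[Sections 9.4, 11.1 and Chapter 15]{fv}.

\medskip
\noindent{\bf (a)} Translation is a continuous action of $C^{\sf q}$ on $\cG$. It satisfies $r(\bx+h)=r\bx+rh$ and $\III\bx+h\III\le C(\III\bx\III+\|h\|_{C^{\sf q}})$.

\smallskip
\noindent{\bf (b)} The lift $\bw=\bw(w)$ of fBm satisfies, almost surely, $\bw(-w)=(-1)\bw(w)$ and $\bw(w+h)=\bw(w)+h$ for all $h\in\cH$ simultaneously. The norm $\III\bw\III$ has a Gaussian tail. The family $\ve\bw$ satisfies a large deviation principle on $\cG$, whose good rate function is the energy on $\cH$ and $+\infty$ elsewhere.

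\smallskip
\noindent{\bf (c)} $F$ extends continuously to $\cG\times\R$. For each $\bx$, the map $(r,h,\tau)\mapsto F(r\bx+h,\tau)$ is Fr\'echet smooth on $\R\times C^{\sf q}\times\R$. Its derivatives are bounded on bounded sets of $(\bx,r,h,\tau)$ and, in fixed directions, continuous in $(\bx,r,h,\tau)$.

\medskip
In \cite{fv}, smoothness is stated with respect to the initial point and the translation. To obtain {\bf (c)}, add $r$ and $\tau$ as constant coordinates, cut off for large values, and drive the fields $rV_i$, $V_i$, $\tau V_0$ by $\bx$, $h$ and time respectively.

\begin{lm}\label{lm.cpt}
{\rm (i)} Under {\bf (A1)}, $DF(h,0)$ is onto for every $h\in\cH$.

\noindent{\rm (ii)} Under {\bf (B2)}, $\cM$ is non-empty and compact in $\cH$, and $E(\tau)$ is attained for small $\tau$. As $\tau\to0$, $E(\tau)\to E(0)$ and all minimizers on $K_\tau$ approach $\cM$ in the norm of $\cH$.

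\noindent{\rm (iii)} If the $V_i$ are analytic near the trajectory of $(\gamma,0)$, then $F$ is real analytic near $(\gamma,0)$ in $\cH\times\R$.
\end{lm}

\begin{pf}
(i) Let $J$ be the Jacobian process of (\ref{skel}). Then $DF(h,0)k=\sum_i\int_0^1J_1J_s^{-1}V_i(\phi_s)dk_s^i$. All smooth paths starting at $0$ belong to $\cH$. So if $\xi$ is orthogonal to the range, $\la\xi,J_1J_s^{-1}V_i(\phi_s)\ra$ vanishes identically for $i\ge1$. At $s=0$ this gives $\xi=0$.

(ii) By the compact embedding, $F$ is weakly sequentially continuous. Hence $E(\tau)$ is attained if $K_\tau\ne\emptyset$. The implicit function theorem at a point of $\cM$ shows that $K_\tau\neq\emptyset$ for small $\tau$ and that $\limsup_{\tau\to0}E(\tau)\le E(0)$. Let $h_j$ minimize on $K_{\tau_j}$, where $\tau_j\to0$. A subsequence converges weakly to some $h\in K_0$, and
\[
E(0)\le\|h\|^2/2\le\liminf E(\tau_j)\le\limsup E(\tau_j)\le E(0).
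\]
So $h\in\cM$, the norms converge, and the convergence is strong. The case $\tau_j=0$ gives compactness.

(iii) Extend the $V_i$ holomorphically to a complex neighborhood of the trajectory, and cut them off to $C_b^\infty$ maps on ${\bf C}^n$. For complex $(h,\tau)$, (\ref{skel}) is a real Young equation in $\R^{2n}$, so its end point is smooth in $(h,\tau)$. Near $(\gamma,0)$ the solution stays where the fields are holomorphic, and the linearized equation is complex linear. Hence the end point is holomorphic in $(h,\tau)$.
\end{pf}

\section{Some results from Malliavin calculus}

Malliavin calculus is needed only for a crude gradient bound. Put $y^\ve=F(\ve\bw,t)$, which has the law of $y_t$, and let $\Gamma_\ve$ be its Malliavin covariance matrix. For $H>1/2$ and a continuous real function $\varphi$ on $[0,1]$ we write
\begin{equation}\label{Q}
Q(\varphi)=H(2H-1)\int_0^1\!\!\int_0^1\varphi_s\varphi_{s'}|s-s'|^{2H-2}dsds'.
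\end{equation}
This is the variance of $\int_0^1\varphi\,dw^1$.

\begin{pr}\label{pr.ks}
Assume {\bf (B1)}. Then $\{y^\ve\}_{0<\ve\le1}$ is bounded in every Sobolev space ${\bf D}_{q,k}$. For every $q<\infty$ there are $C,r>0$ with $\|(\det\Gamma_\ve)^{-1}\|_{L^q}\le C\ve^{-r}$.
\end{pr}

\begin{pf}
For $H\le1/2$ this is in \cite[Section 5]{inn}. Let $1/2<\alpha<H$, and let $y_s,J_s$ be the solution and the Jacobian process of the scaled equation. By \cite[Propositions 3.1, 5.1 and their proofs]{in1}, the first claim holds, and the $\alpha$-H\"older norms of $y,J,J^{-1}$ have all moments bounded uniformly in $\ve$.

For the second claim we track $\ve$ in the argument of Baudoin and Hairer \cite{bh}. For a unit vector $\xi$ and a vector field $W$, put $Z_W(s)=\la\xi,J_s^{-1}W(y_s)\ra$. Then $\Gamma_\ve=\ve^2J_1{\sf C}J_1^*$, where $\la\xi,{\sf C}\xi\ra=\sum_{i\ge1}Q(Z_{V_i})$, and
\begin{equation}\label{dZ}
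dZ_W=\ve\sum_{i\ge1}Z_{[V_i,W]}\,dw^i+tZ_{[V_0,W]}\,ds .
\end{equation}
By \cite[Lemma 4.4]{bh}, $Q(\varphi)^{1/2}\ge c\|\varphi\|_\infty^{3+1/\alpha}\|\varphi\|_{\alpha}^{-2-1/\alpha}$, where $\|\cdot\|_\alpha$ is the H\"older norm. By \cite[Proposition 3.4]{bh}, there is $\kappa>0$ such that $Y=\int A\,dw+\int B\,ds$ satisfies
\[
\PP(\|Y\|_\infty<\delta,\ \|A\|_\infty+\|B\|_\infty>\delta^\kappa)\le C_M\delta^M\qquad\mbox{for all }M.
\]
In the proof given there, $\kappa$ depends only on $H$, and $C_M$ depends on $A,B$ only through moments of their H\"older norms.

Suppose $\la\xi,{\sf C}\xi\ra\le\delta$. We discard events whose probability is $O(\delta^M)$ for every $M$, uniformly in $\xi$ and $\ve$. The first inequality bounds $\|Z_{V_i}\|_\infty$, $i\ge1$, by a positive power of $\delta$. If $\|Z_W\|_\infty$ has such a bound, then so has $t\|Z_{[V_i,W]}\|_\infty$ for $0\le i\le d$, by (\ref{dZ}), the second inequality and $t\le\ve$. If $\delta\le t^{r}$ with $r$ large, the factor $t$ can be removed by halving the power. After finitely many steps we contradict {\bf (B1)} at $s=0$, once $\delta$ is small. Therefore
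\[
\sup_\xi\PP(\la\xi,{\sf C}\xi\ra\le\delta)\le C_M\delta^M\qquad(\delta\le ct^r).
\]
Using a $\delta^2/4$-net of the unit sphere on the event $|{\sf C}|\le1/\delta$, we get the same estimate for the probability that the least eigenvalue of ${\sf C}$ is below $\delta/2$. Hence $\|{\sf C}^{-1}\|_{L^q}=O(t^{-r})$.
\end{pf}

\begin{lm}\label{lm.tail}
Assume {\bf (B1)} and {\bf (B2)}.

\noindent{\rm (i)} For every open $\Omega\subset\cG$ containing $\cM$ there are $c,r_0>0$ such that, for small $\ve$,
\[
\PP(\ve\bw\notin\Omega,\ |y^\ve-a'|\le r_0)\le e^{-(E(0)+c)/\ve^2}.
\]
{\rm (ii)} For every $c'>0$ there is $r_0>0$ such that $|\nabla_bp(t,a,b)|\le e^{-(E(0)-c')/\ve^2}$ for $|b-a'|<r_0$ and small $\ve$.
\end{lm}

\begin{pf}
The pair $(\ve\bw,t)$ satisfies a large deviation principle whose good rate function is infinite off $\cH\times\{0\}$. Hence, for closed $A\subset\cG$,
\begin{equation}\label{ldp}
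\lim_{r_0\searrow0}\limsup_{\ve\searrow0}\ve^2\log\PP(\ve\bw\in A,\ |y^\ve-a'|\le r_0)\le-\inf_{h\in A\cap K_0}\frac{\|h\|^2}2 .
\end{equation}
The infimum is attained if it is finite. For $A=\Omega^c$ it therefore exceeds $E(0)$, which gives (i).

Let $\varphi$ be smooth, equal to $1$ on the ball of radius $r_0$ about $a'$, and supported in the ball of radius $2r_0$. Integration by parts \cite[Propositions 2.1.4, 2.1.5]{nu} bounds $|\nabla(\varphi p)|$ by $\EE|\Xi_\ve|$. Here $\Xi_\ve$ vanishes when $|y^\ve-a'|>2r_0$, and by Proposition \ref{pr.ks} each of its $L^q$-norms grows at most like a power of $1/\ve$. H\"older's inequality with $q$ large, and (\ref{ldp}) with $A=\cG$, give (ii).
\end{pf}

\section{Laplace's method around an energy minimizing path}

In this section we assume {\bf (B2)} and fix $\gamma\in\cM$.

\subsection{Coordinates and the reduced energy}\label{ss.coord}

Let $\cH_0$ be the span of the paths $R(s,\cdot)\xi$, $s\in[0,1]$, $\xi\in\R^d$. It is dense in $\cH$. The inner product with an element of $\cH_0$ is a linear combination of values of the path, so it extends continuously to $\cG$.

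Choose an $n$-dimensional subspace $\cV\subset\cH_0$ such that $L=DF(\gamma,0)|_{\cV}$ is invertible. By {\bf (c)} there are $\rho,\eta_0>0$ such that
\[
|L^{-1}\partial_vF(\bx+\gamma+v,\tau)-{\rm Id}|\le\frac12,\qquad|L^{-1}(F(\bx+\gamma,\tau)-b)|\le\frac\rho4
\]
whenever $v\in\cV$, $\|v\|\le\rho$, and $\III\bx\III,|\tau|,|b-a'|\le\eta_0$. Then $v\mapsto F(\bx+\gamma+v,\tau)$ is a diffeomorphism of $\{\|v\|<\rho\}$ onto its image. By the contraction principle it takes the value $b$ at exactly one point
\[
v=\theta(\bx,\tau,b),\qquad\|\theta\|\le\rho/2 .
\]
By implicit differentiation, $\theta$ inherits the properties in {\bf (c)} on its domain, and it is Lipschitz in $b$ uniformly in $(\bx,\tau)$.

Near $\gamma$, the set $K_0$ is parametrized by $k\mapsto\gamma+k+\theta(k,0,a')$, $k\in\cV^\perp$. In this chart the Hessian of the energy at $k=0$ is non-negative. It is the identity plus a compact operator, since $\theta$ is smooth in the topology of $C^{\sf q}$. So its null space ${\cal N}$ has finite dimension $\ell(\gamma)$.

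As $\cH_0\cap\cV^\perp$ is dense in $\cV^\perp$, it has a subspace $\cU$ whose orthogonal projection onto ${\cal N}$ is an isomorphism. Put $\cL=(\cU\oplus\cV)^\perp$. Then $\cL\cap{\cal N}=\{0\}$. The Hessian restricted to $\cL$ is therefore positive definite, and it is coercive because it is a compact perturbation of the identity.

Let $P$ be the orthogonal projection onto $\cU\oplus\cV$, extended continuously to $\cG$, and write $\bx^\perp=\bx-P\bx$. For small $z=(u,\tau)\in\cU\times\R$ and small $\bx$ set
\[
f(\bx,z)=\frac12\|P\gamma+u+\theta(\bx+u,\tau,a')\|^2 .
\]
For small $k\in\cL$, the path $\gamma+u+k+\theta(u+k,\tau,a')$ lies in $K_\tau$ and has energy
\begin{equation}\label{en}
\frac12\|\gamma^\perp+k\|^2+f(k,z).
\end{equation}
By the implicit function theorem, for small $z$ the function (\ref{en}) has exactly one critical point $k(z)$ in a fixed ball about $0\in\cL$. It is smooth in $z$, $k(0)=0$, and the Hessian in $k$ at $k(z)$ is positive definite. Define
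\[
h(z)=\gamma+u+k(z)+\theta(u+k(z),\tau,a')\in K_\tau,\qquad S(z)=\frac12\|h(z)\|^2 .
\]
The germ $S(\cdot,0)$ is the reduced energy. Three properties follow from the construction.

\medskip
\noindent{\bf (S1)} $S(u,\tau)\ge E(\tau)$.

\noindent{\bf (S2)} For small $\tau$, if $\gamma+u+v+k$ minimizes the energy on $K_\tau$, where $v\in\cV$, $\|v\|<\rho$, and $u\in\cU$, $k\in\cL$ are small, then it equals $h(u,\tau)$.

\noindent{\bf (S3)} If the $V_i$ are analytic near the trajectory of $(\gamma,0)$, then $S$ is analytic near $0$.

\medskip
For {\bf (S2)}, note that $v=\theta(u+k,\tau,a')$ and that $k$ is critical for (\ref{en}). For {\bf (S3)}, use Lemma \ref{lm.cpt} (iii) and the analytic implicit function theorem.

\subsection{Integration over the non-degenerate directions}

We call $\chi:\cG\to\R$ {\it cylindrical} if it is a $C_b^\infty$ function of finitely many values of the path. For such $\chi$ put
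\[
g(\bx,z)=\frac{\chi(\bx+\gamma+u+v)}{|\det\partial_vF(\bx+\gamma+u+v,\tau)|}\bigg|_{v=\theta(\bx+u,\tau,a')},
\]
where the determinant refers to an orthonormal basis of $\cV$. Let $\bX=\ve\bw^\perp-\gamma^\perp$.

\begin{lm}\label{lm.lap}
There are arbitrarily small $\eta,\delta>0$ such that, for every cylindrical $\chi$, the function
\[
B(z,\ve)=e^{S(z)/\ve^2}\,\EE\bigl[g(\bX,z)e^{-f(\bX,z)/\ve^2};\ \III\bX\III<\eta\bigr]
\]
satisfies $B(z,\ve)=\sum_{j<M}\ve^{2j}A_j(z)+O(\ve^{2M})$ for all $M$, uniformly in $\|u\|,|\tau|\le\delta$. The $A_j$ are smooth, and $A_0(z)$ is $\chi(h(z))$ times a strictly positive smooth function.
\end{lm}

\begin{pf}
{\it Step 1: Taylor expansion.} Put $\hat f(r)=f(r\bx+k(z),z)$ and $\hat g(r)=g(r\bx+k(z),z)$. By {\bf (c)}, there is $\eta_1>0$ such that
\begin{equation}\label{der}
|\partial_z^\alpha\partial_r^j\hat f|+|\partial_z^\alpha\partial_r^j\hat g|\le C_{\alpha,j}\III\bx\III^j
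\qquad\mbox{if }\III r\bx\III\le\eta_1,\ |z|\le\eta_1 .
\end{equation}
Indeed, this holds for $\III\bx\III=1$, and the general case follows by dilation. Let $f_j(\bx,z)=\hat f^{(j)}(0)/j!$. It is continuous in $\bx$, and $f_j(r\bx,z)=r^jf_j(\bx,z)$ for all $r\in\R$. Write
\[
\hat f(r)=f_0+rf_1+r^2(f_2+T(r)),\qquad T(r)=\int_0^1(1-s)\hat f''(sr)\,ds-f_2 .
\]
In the range of (\ref{der}) we have $|T(r)|\le C|r|\,\III\bx\III^3$ and $|T^{(j)}(r)|\le C_j\III\bx\III^{j+2}$.

{\it Step 2: the linear term.} Let $\bar k=\gamma^\perp+k(z)\in\cL$, and let $\la\bar k,w\ra$ be its Wiener integral. We claim that
\begin{equation}\label{lin}
f_1(\bw^\perp,z)+\la\bar k,w\ra=0\qquad\mbox{a.s.}
\end{equation}
Since $k(z)$ is critical for (\ref{en}), the chain rule gives $f_1(\bx+k,z)=f_1(\bx,z)-\la\bar k,k\ra$ for $k\in\cL$. By {\bf (b)}, the left side of (\ref{lin}) is thus invariant under all Cameron--Martin shifts. By the zero-one law \cite[Section 2.5]{bog} it is a.s.\ constant. It is odd in $w$, so the constant is $0$.

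{\it Step 3: the quadratic term.} By coercivity there is $c\in(0,1)$ with $-f_2(k,0)\le(1-c)\|k\|^2/2$ for $k\in\cL$. So the rate function is at least $1/(1-c)$ on the closed set $\{\bx\mid-f_2(\bx^\perp,0)\ge1\}$. By homogeneity and {\bf (b)},
\[
\limsup_{\ve\searrow0}\ve^2\log\PP\bigl(-f_2(\bw^\perp,0)\ge\ve^{-2}\bigr)\le-\frac1{1-c}<-1 .
\]
Hence $e^{-f_2(\bw^\perp,0)}\in L^q$ for some $q>1$. As $\III\bw^\perp\III$ has a Gaussian tail, there is $c_0>0$ such that
\begin{equation}\label{dom}
(1+\III\bw^\perp\III)^j\exp\bigl(-f_2(\bw^\perp,0)+c_0\III\bw^\perp\III^2\bigr)\in L^1\qquad\mbox{for all }j .
\end{equation}

{\it Step 4: conclusion.} Shift $w$ by $\bar k/\ve$. Since $S(z)=\|\bar k\|^2/2+f_0$, the Cameron--Martin formula and (\ref{lin}) give
\[
B(z,\ve)=\EE\bigl[e^{-f_2}\,\hat g(\ve)e^{-T(\ve)};\ \III\ve\bw^\perp+k(z)\III<\eta\bigr],
\]
where the integrand is evaluated at $\bx=\bw^\perp$. By {\bf (a)}, if $\delta$ is small compared with $\eta$, the event here contains $\{\III\ve\bw^\perp\III<\eta/C\}$ and is contained in $\{\III\ve\bw^\perp\III<C\eta\}$. Choose $\eta$, and then $\delta$, so small that (\ref{der}) applies on the latter set and
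\[
|f_2(\bx,z)-f_2(\bx,0)|+|T(r)|\le c_0\III\bx\III^2\qquad\mbox{if }\III r\bx\III<C\eta .
\]
These choices do not involve $\chi$.

Expand $\hat g(r)e^{-T(r)}$ at $r=0$ up to order $2M-1$, and call the coefficients $G_j(\bx,z)$. On the event above, $e^{-f_2}$ times the remainder at $r=\ve$ is bounded by $C\ve^{2M}$ times a variable of the form (\ref{dom}). In the polynomial part the event may be dropped at a cost $O(\ve^{2M})$, because the indicator of its complement is at most $(C\ve\III\bw^\perp\III/\eta)^{2M}$. For odd $j$, $G_je^{-f_2}$ is odd in $w$ and has mean zero. So the expansion holds with
\[
A_j(z)=\EE\bigl[G_{2j}(\bw^\perp,z)e^{-f_2(\bw^\perp,z)}\bigr].
\]
By (\ref{der}) and (\ref{dom}) we may differentiate in $z$ under the expectation. Finally, $G_0=g(k(z),z)$ is non-random, which gives the claim about $A_0$.
\end{pf}

\section{Reduction to finite-dimensional integrals}

\begin{pr}\label{pr.red}
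Assume {\bf (B1)} and {\bf (B2)}. There are $c>0$ and finitely many $\gamma_i\in\cM$, with data $\cU_i,h_i,S_i,\delta_i$ as in Section 5 and $\ell_i=\ell(\gamma_i)$, such that the following hold.

\noindent{\rm (i)} As $t\searrow0$,
\begin{equation}\label{red}
p(t,a,a')=\sum_i\frac1{\ve^{n+\ell_i}}\int_{\|u\|\le\delta_i}e^{-S_i(u,t)/\ve^2}B_i(u,t,\ve)\,du+O\bigl(e^{-(E(0)+c)/\ve^2}\bigr).
\end{equation}
Here $B_i\ge0$, and $B_i(u,\tau,\ve)=\sum_{j<M}\ve^{2j}A_{ij}(u,\tau)+O(\ve^{2M})$ uniformly, for every $M$. The $A_{ij}$ are smooth and vanish for $\|u\|\ge3\delta_i/4$.

\noindent{\rm (ii)} For small $\tau\ge0$, every minimizer of the energy on $K_\tau$ equals $h_i(u,\tau)$ for some $i$ and $u$ with $\|u\|<\delta_i/2$ and $A_{i0}(u,\tau)\ge c$. In particular,
\begin{equation}\label{minS}
E(\tau)=\min_i\min_{\|u\|\le\delta_i}S_i(u,\tau).
\end{equation}
For each $\gamma\in\cM$, the spaces $\cU,\cV$ and a positive upper bound for $\delta$ may be prescribed in advance.
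\end{pr}

\begin{pf}
{\it Step 1: a partition of unity.} For $\gamma\in\cM$ take $\eta,\delta$ as in Lemma \ref{lm.lap}; we are free to decrease $\delta$. Given $\bx\in\cG$, define $u\in\cU$ and $v\in\cV$ by $P\bx=P\gamma+u+v$. Let $\psi:\cU\to[0,1]$ be smooth, with $\psi=1$ for $\|u\|\le\delta/2$ and $\psi=0$ for $\|u\|\ge3\delta/4$. Put
\[
\omega_\gamma(\bx)=\psi(u)\,{\bf 1}\{\|v\|<\rho\}\,{\bf 1}\{\III\bx^\perp-\gamma^\perp\III<\eta\}.
\]
Take an open $\cH$-neighborhood $O_\gamma$ of $\gamma$ on which {\bf (S2)} applies, $\|u\|<\delta/2$, and both indicators equal $1$. Then $\omega_\gamma=1$ on a $\cG$-neighborhood of $O_\gamma$. Cover $\cM$ by finitely many $O_i=O_{\gamma_i}$.

A point of $\cM\cap O_i$ is separated from the compact set $\cM\setminus O_i$ by finitely many values of the path. So there is a cylindrical function with values in $[0,1]$ which is $1$ near that point and $0$ near $\cM\setminus O_i$. By compactness, we can select finitely many such functions $\zeta_1,\zeta_2,\ldots$ so that near each point of $\cM$ one of them is $1$. Group the products $\zeta_j\prod_{j'<j}(1-\zeta_{j'})$ according to $i$. This yields cylindrical $\chi_i\ge0$ with
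\[
\sum_i\chi_i\le1,\qquad\sum_i\chi_i=1\mbox{ near }\cM,\qquad\cM\cap{\rm supp}\,\chi_i\subset O_i .
\]
Hence $\omega=\sum_i\chi_i\omega_{\gamma_i}$ takes values in $[0,1]$ and equals $1$ on an open set $\Omega\subset\cG$ containing $\cM$.

{\it Step 2: the localized densities.} Fix $i$ and use the notation of Section 5 for $\gamma=\gamma_i$. The variable $\ve Pw$ is Gaussian with covariance $\ve^2{\rm Id}$ on $\cU\oplus\cV$. By {\bf (b)}, $\bw^\perp$ is the lift of $w-Pw$, so it is independent of $Pw$. We have $\ve\bw=\bX+\gamma+u+v$. Condition on $(\bX,u)$ and change variables from $v$ to $b=F(\ve\bw,t)$. It follows that, on $|b-a'|<\eta_0$, the measure $\EE[(\chi_i\omega_{\gamma_i})(\ve\bw);\,y^\ve\in db]$ has the density
\[
p_i(b)=\int_{\cU}\frac{\psi(u)\,du}{(2\pi\ve^2)^{(n+\ell_i)/2}}\,
\EE\Bigl[\frac{\chi_i}{|\det\partial_vF|}\,e^{-\|P\gamma+u+\theta\|^2/2\ve^2};\ \III\bX\III<\eta\Bigr].
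\]
Here $\theta=\theta(\bX+u,t,b)$, and the fraction is evaluated at $(\bX+\gamma+u+\theta,t)$. By Lemma \ref{lm.lap}, $p_i(a')$ has the form of the $i$th term of (\ref{red}).

Let $\bar p_i$ be defined like $p_i$, with $1$ in place of $\chi_i$. The function $\theta$ is bounded and Lipschitz in $b$. The determinant is bounded above and below, and both it and $\chi_i$ are Lipschitz in $v$. So, for $|b-a'|\le\ve^2$,
\begin{equation}\label{lip}
|p_i(b)-p_i(a')|\le C\ve^{-2}|b-a'|\,\bar p_i(a')\le C\ve^{-2-n-\ell_i}|b-a'|\,e^{-E(t)/\ve^2},
\end{equation}
where we used Lemma \ref{lm.lap} and {\bf (S1)}.

{\it Step 3: the remainder.} Let $\tilde p=p(t,a,\cdot)-\sum_ip_i$, and take $c$ from Lemma \ref{lm.tail} (i). Let $\Delta$ be the ball about $a'$ of radius $e^{-c/(2n\ve^2)}$. Then
\[
0\le\int_\Delta\tilde p(b)\,db=\EE[1-\omega(\ve\bw);\,y^\ve\in\Delta]\le e^{-(E(0)+c)/\ve^2},
\]
so the mean of $\tilde p$ over $\Delta$ is $O(e^{-(E(0)+c/2)/\ve^2})$. By (\ref{lip}), the continuity of $E$ at $0$, and Lemma \ref{lm.tail} (ii) with $c'=c/(4n)$, this mean differs from $\tilde p(a')$ by $O(e^{-(E(0)+c')/\ve^2})$. This proves (i).

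{\it Step 4.} On some $\cH$-neighborhood of $\cM$ we have $\sum_i\chi_i=1$, and $\chi_i(h)>0$ implies $h\in O_i$. By Lemma \ref{lm.cpt} (ii), this neighborhood contains every minimizer $h$ on $K_\tau$ if $\tau$ is small. Choose $i$ for which $\chi_i(h)$ is largest. Then (ii) follows from {\bf (S1)}, {\bf (S2)} and the form of $A_0$ in Lemma \ref{lm.lap}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tm.bound}]
At a minimizer $\gamma=h_i(u,0)$, the Hessian is positive definite on a subspace of codimension $\ell_i$. So $\ell(\gamma)\le\ell_i$, and $\ell=\max_i\ell_i<\infty$. Differentiating $F(h_i(u,\tau),\tau)=a'$ at such a point gives
\begin{equation}\label{dS}
\partial_\tau S_i(u,0)=\la\gamma,\partial_\tau h_i\ra=\la\nu_\gamma,DF(\gamma,0)\partial_\tau h_i\ra=-\beta(\gamma).
\end{equation}
In (\ref{minS}) we have $S_i(u,t)=S_i(u,0)+t\partial_\tau S_i(u,0)+O(t^2)$ uniformly. As $t\searrow0$, the minimum points accumulate only at minimum points for $t=0$. Hence $E(t)=E(0)-\beta t+o(t)$.

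The error in (\ref{red}) is therefore exponentially small compared with $e^{-E(t)/\ve^2}$. The upper bound follows from {\bf (S1)}. For the lower bound, take $i$ and $u_t$ as in Proposition \ref{pr.red} (ii) with $\tau=t$. Then $u_t$ is an interior minimum point of $S_i(\cdot,t)$. On the ball $\|u-u_t\|\le\ve$ we have $S_i\le E(t)+C\ve^2$ and $B_i\ge c/2$, for small $t$. This ball contributes at least a constant times $\ve^{-n}e^{-E(t)/\ve^2}$, and all the integrands in (\ref{red}) are non-negative.
\end{pf}

If $\cM$ is a single point and $\ell=0$, then (\ref{red}) has one term and no integral. Writing $S(t)=E(0)-\beta t+t^2\tilde S(t)$ and expanding $\exp(-t^{2-2H}\tilde S(t))\sum_jt^{2Hj}A_j(t)$ gives the index set in Remark \ref{re.index}. Another case will be needed for the examples.

\begin{co}\label{co.mb}
Assume {\bf (B1)} and {\bf (B2)}, and suppose that $\cM$ is a submanifold of $\cH$ of dimension $\ell$. Then
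\[
p(t,a,a')\asymp t^{-(n+\ell)H}e^{-E(0)/t^{2H}}\int_{\cM}\exp\bigl(t^{1-2H}\beta(\gamma)\bigr)\,{\rm vol}(d\gamma).
\]
\end{co}

\begin{pf}
Tangent vectors of $\cM$ are null for the Hessian, so $\ell(\gamma)=\ell$ on $\cM$. By {\bf (S2)}, the coordinate $u$ on $\cM$ near $\gamma$ has the smooth left inverse $h(\cdot,0)$. It is therefore a local diffeomorphism onto an open subset of $\cU$. So, if the $\delta_i$ are small, each $h_i(\cdot,0)$ parametrizes a piece of $\cM$. By (\ref{dS}), $S_i(u,t)=E(0)-t\beta(h_i(u,0))+O(t^2)$, and $t^2/\ve^2\to0$. The $B_i$ are bounded, and by Proposition \ref{pr.red} (ii) the sets where $B_i\ge c/2$ cover $\cM$ for small $t$. Now apply (\ref{red}).
\end{pf}

\section{Laplace integrals with two scales}

In the next proposition the phase depends on the small parameter, and $\kappa$ may be irrational.

\begin{pr}\label{pr.two}
Let $\kappa>0$, and let $\Delta\subset\R^l$ be an open ball. Let $G$ be real analytic on $\Delta\times(-s_0,s_0)$, with $G(x,s)\ge0$ for $s>0$. Let $A$ be smooth and supported in a fixed compact subset of this domain. Then
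\[
I(s):=\int_\Delta A(x,s)e^{-G(x,s)/s^\kappa}dx\sim\sum_{j=0}^\infty s^{\mu_j}P_j(\log(1/s))\qquad(s\searrow0).
\]
The $P_j$ are polynomials of degree at most $l$, and $\mu_j\nearrow\infty$ lie in $N^{-1}(\Z+\kappa\Z)$ for an integer $N$ independent of $A$.
\end{pr}

\begin{pf}
If $G\equiv0$, Taylor's formula suffices. Otherwise put $m=l+1$.

{\it Step 1: monomial form.} We use Hironaka's theorem in the form stated in \cite{at}. Near each point there is a proper analytic map $\pi$ from an $m$-dimensional manifold, which is an isomorphism over $\{sG\ne0\}$, such that $(sG)\circ\pi$ is locally a monomial times a non-vanishing function. The same then holds for the factors $s\circ\pi$ and $G\circ\pi$.

Only charts centered over $s=0$ matter for small $s$. In such a chart we absorb the unit of $s\circ\pi$ into a coordinate and split the chart into orthants. The Jacobian of $\pi$ has constant sign on each open orthant, so its modulus is smooth on the closed one. By a partition of unity, the measure $I(s)ds$ is, for small $s>0$, a finite sum of images under $y\mapsto s=y^{\bf a}$ of measures
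\[
\tilde A(y)\exp\bigl(-U(y)y^{{\bf b}-\kappa{\bf a}}\bigr)dy\qquad\mbox{on }(0,1)^m .
\]
Here ${\bf a},{\bf b}\in\N^m$, ${\bf a}\neq0$, the functions $\tilde A$ and $U$ are smooth up to the boundary, and $U>0$ on the support of $\tilde A$.

{\it Step 2: simplicial cones.} Put $y_i=e^{-x_i}$, $T=\log(1/s)={\bf a}\cdot x$, and $L(x)=({\bf b}-\kappa{\bf a})\cdot x=\sum_iL_ix_i$. Split $[0,\infty)^m$ according to the sign of $L$. On each part the measure is
\[
e^{-\sum_ix_i}\,\Psi(e^{-x_1},\ldots,e^{-x_m},e^{-|L(x)|})\,dx ,
\]
where $\Psi(y,Y)$ is $\tilde A(y)e^{-U(y)Y}$ or $\tilde A(y)e^{-U(y)/Y}$. In both cases $\Psi$ is smooth on $[0,1]^{m+1}$.

The edges of these cones are spanned by coordinate vectors ${\bf e}_i$ and by vectors $L_j{\bf e}_i-L_i{\bf e}_j$ with $L_i<0<L_j$. On the latter, ${\bf a}\cdot x$ equals the integer $a_ib_j-a_jb_i$. Triangulate the $m$-dimensional cones without adding edges, and use the coefficients $\xi_1,\ldots,\xi_m\ge0$ of the edge vectors as coordinates. It remains to study the image under $T=\sum_jn_j\xi_j$ of a measure
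\begin{equation}\label{term}
e^{-c\cdot\xi}\,\Psi(Y_1,\ldots,Y_{m+1})\,d\xi,\qquad Y_i=\exp\Bigl(-\sum_jd_{ij}\xi_j\Bigr).
\end{equation}
The $n_j\in\N$ are not all zero, and $c_j>0$ and $d_{ij}\ge0$ belong to $\Z+\kappa\Z$.

{\it Step 3: separation of variables.} Fix $M>0$. We claim that (\ref{term}) is a finite sum of measures of the same form, with new $c$ and $\Psi$, each having the following property for every $j$:
\begin{quote}
either $c_j\ge M$, or $\Psi$ depends on no variable $Y_i$ with $d_{ij}>0$.
\end{quote}
To arrange this for one $j$, apply Taylor's formula at $0$, with smooth remainder, in those $Y_i$ with $d_{ij}>0$ on which $\Psi$ depends. Absorb the monomials into $e^{-c\cdot\xi}$. The polynomial terms satisfy the second alternative. The remainder terms satisfy the first if the order is high enough. This operation can only increase $c$ and decrease the set of variables on which $\Psi$ depends. So we may perform it for $j=1,\ldots,m$ in turn, which proves the claim.

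{\it Step 4: convolution.} Take one such term. Put $M'=M/(2\max_jn_j)$ and $J=\{j\mid n_j>0,\ c_j<M\}$. If $J=\emptyset$, the image measure is dominated by a multiple of a convolution of exponential densities with rates at least $2M'$. Its density is then $O(e^{-M'T})$.

If $J\neq\emptyset$, then $\Psi$ does not depend on $(\xi_j)_{j\in J}$, and the image is a convolution $\sigma*\varpi$. Here $\varpi$ is a signed measure on $[0,\infty)$ with $\int e^{M'T}|\varpi|(dT)<\infty$. The function $\sigma$ is the convolution of the $n_j^{-1}e^{-c_jT/n_j}{\bf 1}_{T>0}$, $j\in J$. For $T>0$ it is a sum of terms $\Pi(T)e^{-\mu T}$, with $\mu\in\{c_j/n_j\}_{j\in J}$ and $\Pi$ a polynomial of degree at most $|J|-1\le l$. Such a term contributes
\[
\int_{[0,T]}\Pi(T-T')e^{-\mu(T-T')}\varpi(dT').
\]
If $\mu\ge M'$, this is $O(T^le^{-M'T})$. If $\mu<M'$, extending the integral to $[0,\infty)$ gives $e^{-\mu T}$ times a polynomial of degree at most $l$. The error is at most $C\int_{T'>T}e^{M'(T'-T)}|\varpi|(dT')=O(e^{-M'T})$.

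The sum of all the densities is $e^{-T}I(e^{-T})$. We have expanded it up to $O(T^le^{-M'T})$ for almost every large $T$, and hence for every large $T$ by continuity. Since $M$ is arbitrary, the proposition follows, with $N$ a common multiple of the non-zero $n_j$.
\end{pf}

\section{Proof of the full short time asymptotics}

In this section we prove Theorem \ref{tm.main}.

{\it Step 1: an analytic phase.} For each $\gamma\in\cM$ we find a smooth family of local diffeomorphisms $u=\Theta(x,\tau)$, with $\Theta(0,0)=0$, such that
\begin{equation}\label{prep}
S(\Theta(x,\tau),\tau)=S^*(x,\tau)+\tau^2\tilde S(x,\tau),\qquad S^*\mbox{ analytic},\quad\tilde S\mbox{ smooth}.
\end{equation}
In the analytic case this is {\bf (S3)}. Suppose that $\gamma$ has finite multiplicity. By Tougeron's theorem \cite[Vol.~I, Section 6]{agv}, a smooth germ with a critical point of finite multiplicity is a polynomial in suitable smooth coordinates. So we may assume that $S_0=S(\cdot,0)$ is a polynomial. An ideal of finite codimension contains a power of the maximal ideal. Hence $\partial_\tau S(\cdot,0)=S_1+\la W,\nabla S_0\ra$, with a polynomial $S_1$ and a smooth vector field $W$. Then (\ref{prep}) holds with $\Theta(x,\tau)=x-\tau W(x)$ and $S^*=S_0+\tau S_1$.

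Choose an open ball $\Delta$ about $0$ such that (\ref{prep}) holds near $\bar\Delta\times\{0\}$. Take $\delta$ so small that $\{\|u\|\le\delta\}\subset\Theta(\Delta/2,\tau)$ for small $\tau$. Apply Proposition \ref{pr.red} with these choices.

{\it Step 2: the exponent.} Put
\[
E^*(\tau)=\min_i\min_{x\in\bar\Delta_i}S_i^*(x,\tau).
\]
By {\bf (S1)}, (\ref{minS}) and (\ref{prep}), $E^*(t)=E(t)+O(t^2)$. The function $E^*$ is continuous and globally subanalytic on a small interval $[0,t_0]$. Such a function has a convergent Puiseux series at $0$ (see \cite{dm}). That is, for some integer $k\ge1$, $s\mapsto E^*(s^k)$ extends analytically across $s=0$. By Theorem \ref{tm.bound},
\begin{equation}\label{pui}
E^*(t)=E(0)-\beta t-\sum_{r\in k^{-1}\N,\ r>1}\beta_rt^r .
\end{equation}

{\it Step 3: the series.} Multiply (\ref{red}) by $e^{E^*(t)/\ve^2}$ and substitute $u=\Theta_i(x,t)$. Expand $B_i$ in powers of $\ve^2$, and $\exp(-t^{2-2H}\tilde S_i)$ in powers of $t^{2-2H}$. Since $S_i^*\ge E^*$, we find that $p(t,a,a')e^{E^*(t)/\ve^2}$ equals, up to any prescribed power of $t$, a finite sum of terms
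\[
t^{(2j-n-\ell_i)H+(2-2H)j'}\int_{\Delta_i}\tilde A_{ijj'}(x,t)\exp\Bigl(-\frac{S_i^*(x,t)-E^*(t)}{t^{2H}}\Bigr)dx ,
\]
with $j,j'\in\N$. The amplitudes are smooth and vanish outside $\Delta_i/2$. After a cut-off in $s=t^{1/k}$, Proposition \ref{pr.two} applies to each integral, with
\[
G(x,s)=S_i^*(x,s^k)-E^*(s^k),\qquad\kappa=2Hk,\qquad l=\ell_i\le\ell .
\]
The integrals are bounded, so only finitely many $(j,j')$ contribute below a given order. Hence $p(t,a,a')e^{E^*(t)/\ve^2}$ has an expansion with exponents and logarithms of the kind stated in the theorem.

Now insert (\ref{pui}) into $e^{-E^*(t)/t^{2H}}$. The first two terms and those with $r<2H$ form the exponential in (\ref{main}). The other terms give a factor which tends to a positive constant and has an expansion in powers of $t$ from $k^{-1}(\Z+H\Z)$. We multiply it into the series. The lower bound in Theorem \ref{tm.bound} shows that the series is not zero and that its first exponent satisfies $\lambda_0\le0$. The upper bound gives $\lambda_0\ge-\ell H$. This proves Theorem \ref{tm.main}. \hfill$\square$

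\section{Examples and the role of the assumptions}

In this final section $1/2<H<1$, and we prove Theorem \ref{tm.ex}. Put
\[
\varrho(s)=\partial_sR(s,1)=H\bigl(s^{2H-1}+(1-s)^{2H-1}\bigr)\ge H .
\]
The form (\ref{Q}) satisfies $Q(\varphi)\le\|\varphi\|_\infty^2$ and $Q(1+\varphi)=1+2\int\varphi\varrho+Q(\varphi)$. Integrals without limits are over $[0,1]$.

\subsection{A family of elliptic equations}

\begin{lm}\label{lm.pf}
Let $\mu$ be the minimum of $\|x\|^2$ over scalar Cameron--Martin paths with $x_1=0$ and $\int x^2\varrho=1$. It is attained exactly at two paths $\pm e$, and $e>0$ on $(0,1)$.
\end{lm}

\begin{pf}
The space $\{x_1=0\}$ has the reproducing kernel $R^\circ(s,t)=R(s,t)-R(s,1)R(t,1)$. The minimizers are the top eigenfunctions of the operator with this kernel on $L^2(\varrho\,ds)$. By the Perron--Frobenius theorem it suffices to show that $R^\circ>0$ on $(0,1)^2$.

Fix $s\in(0,1)$ and put $\kappa=2H-1\in(0,1)$. For $s\le t\le1$,
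\[
\partial_tR^\circ(s,t)=H\bigl(t^\kappa-(t-s)^\kappa\bigr)-R(s,1)\varrho(t),
\]
which is convex in $t$. Its value at $t=1$ is
\[
\frac H2\bigl(1-s^{1+\kappa}-(1+s)(1-s)^\kappa\bigr)<\frac H2\bigl(1-s^2-(1+s)(1-s)\bigr)=0 .
\]
So on $[s,1]$ the function $R^\circ(s,\cdot)$ is non-decreasing on a possibly empty initial interval and strictly decreasing afterwards. As $R^\circ(s,s)>0=R^\circ(s,1)$, it is positive on $[s,1)$.
\end{pf}

Let $d=n\ge2$ and write $y=(y',y_n)\in\R^{n-1}\times\R$. Fix an integer $m\ge2$ and $g\in C_b^\infty(\R^{n-1})$. For parameters $\delta,\zeta>0$ and ${\bf c}=(c_2,\ldots,c_{m-1})$, set
\[
\varphi(y')=\frac{|y'|^2+\sum_{j=2}^{m-1}c_j|y'|^{2j}}{2(1+|y'|^{2m-2})},
\]
\[
V_i=\delta^{-1}\partial_i\ \ (1\le i<n),\qquad V_n=(1+\delta^2\varphi(y'))\partial_n,\qquad V_0=g(y')\partial_n .
\]
Take $a=0$ and $a'=(0,\zeta)$. For small $\delta$ and ${\bf c}$ the equation is uniformly elliptic, and $V_1,\ldots,V_n$ are analytic.

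Write $h=(\delta x,h^n)$. Then $h\in K_\tau$ means that $x_1=0$ and
$\int(1+\delta^2\varphi(x))\,dh^n=\zeta-\tau\int g(x)$.
For fixed $x$ this is an affine condition on $h^n$, and the least energy is
\begin{equation}\label{calE}
{\cal E}(x,\tau)=\frac{\delta^2\|x\|^2}2+\frac{(\zeta-\tau\int g(x))^2}{2(1+\delta^2\Phi(x))},\qquad
\Phi(x)=2\int\varphi(x)\varrho+\delta^2Q(\varphi(x)).
\end{equation}
The energy of $h$ exceeds this by half the squared distance from $h^n$ to the optimal choice. We have ${\cal E}(x,0)=\zeta^2/2+\delta^2\cJ(x)$, where
\[
\cJ(x)=\frac{\|x\|^2}2-\frac{\zeta^2\Phi(x)}{2(1+\delta^2\Phi(x))}.
\]
So $\cM$ corresponds to the set of minimizers of $\cJ$ on $\{x_1=0\}$, with the same nullities. Moreover,
\begin{equation}\label{betaex}
\beta(\gamma)=\frac{\zeta\int g(x)}{1+\delta^2\Phi(x)} .
\end{equation}

The functional $\cJ$ makes sense for $\delta=0$ as well. We take $(\delta,\zeta,{\bf c})$ close to the base point $(0,\sqrt\mu,0)$, where $\cJ$ becomes
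\begin{equation}\label{J0}
\cJ_0(x)=\frac12\Bigl(\|x\|^2-\mu\int|x|^2\varrho\Bigr)+\frac\mu2\int\frac{|x|^{2m}}{1+|x|^{2m-2}}\,\varrho .
\end{equation}
The first term is non-negative, so $\cJ_0(x)>0$ for $x\ne0$.

As the parameters tend to the base point, the minimizers of $\cJ$ tend to $0$ in norm. Indeed, $\cJ-\|x\|^2/2$ is bounded and weakly sequentially continuous, $\cJ\to\cJ_0$ uniformly, and $\cJ(0)=0$. Thus the minimizers are bounded, and each weak limit satisfies $\cJ_0\le0$ and is $0$. Then $\Phi\to0$ along the minimizers, and $\cJ\le0$ forces $\|x\|\to0$.

Near $0$ write $x=eu+x'$, with $u\in\R^{n-1}$ and $x'$ orthogonal to $e\R^{n-1}$. The quadratic part of $\cJ$ is $(\|x\|^2-\zeta^2\int|x|^2\varrho)/2$. By Lemma \ref{lm.pf} it does not couple $u$ and $x'$, and it is coercive in $x'$. So, on a neighborhood of $0$ independent of the parameters, $\cJ$ has a unique minimum point $x'(u)$ in $x'$. This point is analytic in $u$ and the parameters, and it is $O(n-1)$-equivariant. In particular it is odd, so $x'(u)=O(|u|^3)$. Put $x(u)=eu+x'(u)$. By symmetry,
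\begin{equation}\label{LS}
\cJ(x(u))=\sum_{j\ge1}b_j|u|^{2j},\qquad b_1=\frac{\mu-\zeta^2}2,
\end{equation}
with $b_j$ analytic in the parameters. At the base point, $\cJ_0(x(u))$ lies between the last term of (\ref{J0}) at $x(u)$ and $\cJ_0(eu)$. Both are $(1+o(1))\frac\mu2|u|^{2m}\int e^{2m}\varrho$. Hence, at the base point,
\[
b_1=\cdots=b_{m-1}=0,\qquad b_m>0 .
\]

\begin{pf}[Proof of Theorem \ref{tm.ex} {\rm (i)}]
Take $n=2$, $\zeta=\sqrt\mu$ and $g=\sin$. Since $x'(u)$ is a critical point, at the base point we have
\[
\partial_{c_j}\bigl[\cJ(x(u))\bigr]=-\frac\mu2u^{2j}\int e^{2j}\varrho+O(u^{2j+2}).
\]
So the matrix $(\partial b_i/\partial c_j)_{2\le i,j<m}$ is triangular and invertible. For a small $\delta>0$ we can therefore choose a small ${\bf c}$ with $b_1=\cdots=b_{m-1}=0<b_m$. (For $m=2$ there is nothing to choose.) Then $0$ is the only minimizer of $\cJ$. Near it,
\[
\cJ(x)\ge c\bigl(u^{2m}+\|x'-x'(u)\|^2\bigr)\ge c'\|x\|^{2m}.
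\]
By Lemma \ref{lm.cpt} (ii), the minimizers of ${\cal E}(\cdot,t)$ tend to $0$. By (\ref{calE}), for small $x$ and small $u>0$,
\[
{\cal E}(x,t)-E(0)\ge c\|x\|^{2m}-Ct\|x\|,\qquad{\cal E}(x(u),t)-E(0)\le Cu^{2m}-ctu ,
\]
where the second bound uses $\int e>0$. Optimizing gives $E(0)-E(t)\asymp t^{2m/(2m-1)}$. Theorem \ref{tm.bound} completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{tm.ex} {\rm (ii)} and {\rm (iii)}]
Take $n\ge3$, $m=2$, $\delta$ small, and $\zeta^2$ slightly larger than $\mu$. As a function of $|u|^2$, (\ref{LS}) is uniformly convex near $0$ and has a small negative slope at $0$. So it has a unique minimum, which is non-degenerate and occurs at some small $|u|>0$. Hence $\cM$ is a sphere of dimension $\ell=n-2$. By equivariance, its points are given by $x=x_*\vartheta$, $\vartheta\in S^{n-2}$, for a fixed scalar path $x_*\neq0$. Put $\Lambda=t^{1-2H}$, which tends to $\infty$. Corollary \ref{co.mb} and (\ref{betaex}) give, for some $c>0$,
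\[
p(t,a,a')\asymp t^{-(2n-2)H}e^{-E(0)/t^{2H}}\int_{S^{n-2}}\exp\Bigl(c\Lambda\int g(x_*\vartheta)\Bigr)d\vartheta .
\]
For $g=0$, this shows that the upper bound in Theorem \ref{tm.bound} is attained.

For (ii), let $n=4$ and $g(y')=-y_1^2y_2^2/(1+|y'|^2)^2$. The exponent is $-c'\Lambda\vartheta_1^2\vartheta_2^2$ with $c'>0$. So the integral is $\asymp\Lambda^{-1/2}\log\Lambda\asymp t^{H-1/2}\log(1/t)$.

For (iii), let $n=3$ and $g(y')=-\exp(-1/y_2^2)$. Then $-\int g(x_*\vartheta)$ lies between $ce^{-C/\vartheta_2^2}$ and $Ce^{-c/\vartheta_2^2}$. The integrand is bounded below where $\vartheta_2^2\le c/\log\Lambda$. It is at most $\exp(-c'\Lambda^{1/2})$ where $\vartheta_2^2\ge2C/\log\Lambda$, and at most $1$ everywhere. So the integral is $\asymp(\log\Lambda)^{-1/2}$.
\end{pf}

\subsection{A singular minimizer}

\begin{pf}[Proof of Theorem \ref{tm.ex} {\rm (iv)}]
We use a bounded version of the Martinet distribution on $\R^3$:
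\[
V_1=\partial_1+\sin^2(y_2)\partial_3,\quad V_2=\partial_2,\quad V_0=0,\qquad a=0,\quad a'=(1,0,0).
\]
Since $[V_2,V_1]=\sin(2y_2)\partial_3$ and $[V_2,[V_2,V_1]]=2\cos(2y_2)\partial_3$, {\bf (B1)} holds everywhere. The constraint $h^1_1=1$ forces $\|h\|\ge1$, with equality only for $h=(R(\cdot,1),0)$. This path lies in $K_0$. So it is the only minimizer, and $E\equiv1/2$.

Given $\ve w^2_1=b_2$, the path $w^2$ has the law of $x=w^\circ+(b_2/\ve)R(\cdot,1)$, where $w^\circ$ is centered Gaussian with covariance $R^\circ$. Put
\[
\varphi=\sin^2(\ve x),\qquad A=\int\varphi\varrho,\qquad\Sigma=Q(\varphi)-A^2 .
\]
Almost surely $\varphi$ is not constant, so $0<\Sigma\le\ve^4\|x\|_\infty^4$. Given $w^2$, the first and third coordinates of $y^\ve$ are jointly Gaussian. Hence, for almost every $b$,
\[
p(t,a,b)=\frac{e^{-(b_1^2+b_2^2)/2\ve^2}}{(2\pi\ve^2)^{3/2}}\,
\EE\Bigl[\Sigma^{-1/2}\exp\Bigl(-\frac{(b_3-b_1A)^2}{2\ve^2\Sigma}\Bigr)\Bigr].
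\]
Let $b_1>1$, $|b_2|<\ve$ and $b_3<0$. Then $|b_3-b_1A|\ge A$. Since $e^{-X}\le j!X^{-j}$, for every integer $j\ge1$ the expectation is at most
\[
C_j\ve^{2j}\,\EE[\Sigma^{j-1/2}A^{-2j}]\le C_j\ve^{2j-2}\,\EE\bigl[\|x\|_\infty^{4j-2}(A/\ve^2)^{-2j}\bigr].
\]

We show that the last expectation is bounded uniformly in $\ve$ and $b_2$. Let $X=\min(\|x\|_\infty,1)$, and let $Y$ be $1$ plus the $1/2$-H\"older norm of $x$. Then $X/2\le|x|\le3X/2$ on an interval of length $(X/2Y)^2$. So $A/\ve^2\ge cX^4/Y^2$. All moments of $Y$ are uniformly bounded. The values of $w^\circ$ at any $k$ distinct times in $(0,1)$ have a bounded joint density. Hence $\PP(X<r)\le C_kr^k$ for all $k$, and all negative moments of $X$ are uniformly bounded.

Finally, let $b\to a'$ within the region above. By continuity of the density, $p(t,a,a')\le C_j\ve^{2j-5}e^{-1/(2\ve^2)}$ for every $j$.
\end{pf}

\begin{re}
{\rm This example shows that at a singular minimizer the energy no longer determines $p$ up to a power of $t$. We have not determined what replaces (\ref{main}) in that case. Nor do we give a general formula for ${\cal R}$ and the $\lambda_j$, which depend on the singularities of the functions $S_i$.}
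\end{re}

\end{document}
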